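# Local clubs in the approachability ideal

Claude

*Autonomous unpublished manuscript*

## Annotated Content

**§1 The bad set seldom reflects**

[Let $\mu$ be singular. We prove in ZFC that the points of $\mu^+$ which are not weakly approachable can reflect only at an ordinal of cofinality $\nu^+$, $\nu^{++}$ or $\nu^{+3}$, where $\operatorname{cf}(\nu)=\operatorname{cf}(\mu)$. We also describe these points below such an ordinal.]

**§2 From stationary sets to local clubs in $I[\lambda]$**

[If $\mu$ is strong limit, one member of $I[\mu^+]$ contains a club of every ordinal whose cofinality is uncountable and not of those three forms. This answers a question of Shelah for all cofinalities $\aleph_n$ with $n\ge4$. The exception $\nu^+$ cannot be removed.]

**§3 $\aleph_{\omega+1}$ without cardinal arithmetic**

[In ZFC, some member of $I[\aleph_{\omega+1}]$ contains a club of every $\delta<\aleph_{\omega+1}$ of cofinality at least $\aleph_4$.]

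**§4 The two remaining cofinalities**

[We do not decide whether the exceptions $\nu^{++}$ and $\nu^{+3}$ occur. We reduce the question to the first of them.]

## §1 The bad set seldom reflects

Write $S^\lambda_\kappa=\{\alpha<\lambda:\operatorname{cf}(\alpha)=\kappa\}$. Shelah proved in [Sh 420, 1.5] that for regular $\kappa,\lambda$ with $\kappa^+<\lambda$, some stationary $S\subseteq S^\lambda_\kappa$ lies in $I[\lambda]$. The strongest later form known to us is [Sh 1008, 0.1(1)]: $S$ can be chosen stationary in every $\delta<\lambda$ of cofinality at least $\kappa^{+3}$.

That still allows $S^\lambda_\kappa\setminus S$ to be stationary in such a $\delta$. In [Sh 1008, §0(A)] Shelah asks whether this happens. Let $\mu$ be strong limit of cofinality $\aleph_0$, and let $\aleph_1<\aleph_n\le2^{\aleph_0}$. Can the non-approachable points of cofinality $\aleph_1$ in $\mu^+$ reflect at stationarily many ordinals of cofinality $\aleph_n$? Non-reflection was known for $\aleph_n>2^{\aleph_0}$ by [Sh 108], and [Sh 1008, 0.2] restricts iterated reflection. We improve "is stationary in $\delta$" to "contains a club of $\delta$".

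Several ingredients come from earlier work.

- The sets in 1.3 are Shelah's normal subadditive colourings [Sh 108], in the covering matrix form of [SV].
- Claim 1.5 is the argument of [Sh 1008, 0.1]; compare [AM, 2.19].
- As we recall, a stabilization lemma like 1.7 appears for $\delta=\lambda$ in [LS]. For its counterpart on scales see [KMS] and [SV].

The new step is to use stability below a given $\delta$ to produce a club of approachable points.

**1.1 Definition.** Let $\lambda$ be regular and uncountable.

1) $T\in I[\lambda]$ when there are a list $\langle a_\xi:\xi<\lambda\rangle$ of subsets of $\lambda$ and a club $E$ with the following property. Every $\alpha\in T\cap E$ is singular and has a cofinal subset of order type $\operatorname{cf}(\alpha)$ whose proper initial segments all belong to $\{a_\xi:\xi<\alpha\}$. (For the equivalent forms see [Sh 420, 1.1, 1.2].)

2) $T$ *reflects at* $\delta$ when $\operatorname{cf}(\delta)>\aleph_0$ and $T\cap\delta$ is stationary in $\delta$.

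We quote two theorems of Shelah.

**1.2 Fact.** 1) ([Sh:g, III, §2]) For regular $\kappa$ there are clubs $c_\eta\subseteq\eta$ of order type $\kappa$, for $\eta\in S^{\kappa^{++}}_\kappa$, such that every club of $\kappa^{++}$ includes some $c_\eta$.

2) ([Sh 351, §4]) For regular $\rho$ we have $\{\eta<\rho^+:\operatorname{cf}(\eta)<\rho\}\in I[\rho^+]$.

**1.3 Definition.** Unless said otherwise, $\mu$ is singular, $\tau=\operatorname{cf}(\mu)$ and $\lambda=\mu^+$. Fix increasing infinite cardinals $\langle\mu_i:i<\tau\rangle$ with limit $\mu$. For limit $\beta<\lambda$ fix a club $e_\beta\subseteq\beta$ of order type $\operatorname{cf}(\beta)$.

1) Fix sets $D^i_\beta$, for $i<\tau$ and $\beta<\lambda$, such that:

- (a) $\langle D^i_\beta:i<\tau\rangle$ is $\subseteq$-increasing with union $\beta$;
- (b) $|D^i_\beta|\le\mu_i$;
- (c) if $\alpha\in D^i_\beta$ then $D^i_\alpha\subseteq D^i_\beta$;
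- (d) if $\beta$ is a limit ordinal then $e_\beta\subseteq D^i_\beta$ for some $i$.

[Why do they exist? Choose sets $X^i_\beta$ satisfying (a), (b) and (d). By induction on $\beta$ let $D^i_\beta=X^i_\beta\cup\bigcup\{D^i_\alpha:\alpha\in X^i_\beta\}$.]

2) Let $J_\beta=\{x:x\subseteq D^i_\beta\text{ for some }i\}$ and $J_{<\delta}=\bigcup_{\beta<\delta}J_\beta$.

3) $S^*$ is the set of limit $\alpha<\lambda$ that have a cofinal subset whose proper initial segments all lie in $J_{<\alpha}$. These are the *weakly approachable* points. The other limit ordinals below $\lambda$ form the *bad set* $B$.

4) For $m<\tau$, a set $A\subseteq\lambda$ is an *$m$-chain* when $\beta\in D^m_{\beta'}$ for all $\beta<\beta'$ in $A$. By (c), the sequence $\langle D^i_\beta:\beta\in A\rangle$ is then $\subseteq$-increasing for each $i\ge m$.

**1.4 Observation.** 1) If $\alpha\le\beta$ then $D^i_\alpha\subseteq D^i_\beta$ for all large $i$. Hence $J_\alpha\subseteq J_\beta$.

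2) Every limit $\alpha<\lambda$ of cofinality at most $\tau$ is in $S^*$.

3) If $\alpha\in S^*$ and $\operatorname{cf}(\alpha)>\tau$, then for some $m$ there is an $m$-chain of order type $\operatorname{cf}(\alpha)$ cofinal in $\alpha$.

*Proof.* 1) Use (a) and (c).

2) Every subset of $\beta$ of cardinality $<\tau$ belongs to $J_\beta$.

3) Let $A$ witness $\alpha\in S^*$. Using part (1), choose $\beta_\zeta\in A$ for $\zeta<\operatorname{cf}(\alpha)$, increasing and cofinal in $\alpha$, with $\{\beta_\xi:\xi<\zeta\}\in J_{\beta_\zeta}$. For some $m$, unboundedly many $\zeta$ satisfy $\{\beta_\xi:\xi<\zeta\}\subseteq D^m_{\beta_\zeta}$. The corresponding $\beta_\zeta$ form an $m$-chain. $\square_{1.4}$

**1.5 Claim** (Shelah). If $\kappa$ is regular, $\delta\le\lambda$ and $\kappa^{+3}\le\operatorname{cf}(\delta)$, then $S^*\cap S^\lambda_\kappa$ is stationary in $\delta$.

*Proof.* Let $E$ be a club of $\delta$, and take the $c_\eta$ from 1.2(1). We choose an increasing continuous sequence $\langle\beta_\zeta:\zeta<\kappa^{++}\rangle$ in $E$. Writing $x_{\eta,\zeta}=\{\beta_\xi:\xi\in c_\eta\cap\zeta\}$, we take $\beta_{\zeta+1}$ so large that
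$$x_{\eta,\zeta}\in J_{<\delta}\ \Longrightarrow\ x_{\eta,\zeta}\in J_{\beta_{\zeta+1}}\qquad\text{for every }\eta\in S^{\kappa^{++}}_\kappa.$$
This is possible since $\kappa^{++}<\operatorname{cf}(\delta)$. For the same reason $\gamma=\sup_\zeta\beta_\zeta$ is below $\delta$.

The club $\{\zeta:\beta_\zeta\in e_\gamma\}$ of $\kappa^{++}$ includes some $c_\eta$. For $\zeta<\eta$ we then have $x_{\eta,\zeta}\subseteq e_\gamma\in J_{<\delta}$, and therefore $x_{\eta,\zeta}\in J_{\beta_{\zeta+1}}$. Thus $\{\beta_\xi:\xi\in c_\eta\}$ witnesses that $\beta_\eta\in S^*$, and $\beta_\eta\in E\cap S^\lambda_\kappa$. $\square_{1.5}$

**1.6 Definition.** Let $\delta<\lambda$ have uncountable cofinality. A set $y\subseteq\lambda$ is *stable at* $\delta$ when there is $\beta^*<\delta$ such that for every $\beta<\delta$,
$$y\cap D^i_\beta\subseteq D^i_{\beta^*}\quad\text{for all large }i<\tau.$$
We call $\beta^*$ a *witness*. By 1.4(1), every larger ordinal below $\delta$ is a witness too. Also, if $\beta^*\le\beta<\delta$ then $y\cap D^i_\beta=y\cap D^i_{\beta^*}$ for all large $i$.

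**1.7 Claim.** Suppose $\kappa>\tau$ is regular and $S^*\cap S^\lambda_\kappa$ reflects at $\delta$. Then every $y\subseteq\lambda$ of cardinality $<\kappa$ is stable at $\delta$.

*Proof.* Let $\gamma\in S^*\cap S^\lambda_\kappa\cap\delta$, and let $A$ be an $m$-chain cofinal in $\gamma$. For each $i\ge m$ the sequence $\langle y\cap D^i_\beta:\beta\in A\rangle$ is increasing. It is eventually constant because $|y|<\kappa$. As $\tau<\kappa$, all these sequences are constant from one point $g(\gamma)\in A$ onwards. By 1.4(1), for every $\beta<\gamma$ we get $y\cap D^i_\beta\subseteq D^i_{g(\gamma)}$ for all large $i$.

The function $g$ is regressive on a stationary subset of $\delta$. So there is $\beta^*<\delta$ with $g(\gamma)\le\beta^*$ for unboundedly many $\gamma<\delta$. This $\beta^*$ is a witness. $\square_{1.7}$

**1.8 Claim.** Let $\theta=\operatorname{cf}(\delta)>\aleph_0$. Suppose some set of cardinality $<\theta$ is not stable at $\delta$, and let $\nu$ be the least cardinality of such a set. Then
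$$\operatorname{cf}(\nu)=\tau,\qquad\theta\le\nu^{+3},\qquad\theta\le\nu^\tau.$$

*Proof.* Finite sets are stable, so $\nu$ is infinite. Fix an unstable $y$ with $|y|=\nu$. We first note:

$(*)$ If $\beta^*$ is a witness for every subset of $y$ of cardinality $\le\tau$, then it is a witness for $y$.

[Why? Otherwise there is $\beta<\delta$ such that, for unboundedly many $i$, we can pick $\xi_i\in(y\cap D^i_\beta)\setminus D^i_{\beta^*}$. Then $\beta^*$ is not a witness for the set of these $\xi_i$.]

Write $y$ as an increasing union of sets $y_\zeta$, for $\zeta<\operatorname{cf}(\nu)$, each of cardinality $<\nu$. They have a common witness $\beta^*$, since $\operatorname{cf}(\nu)<\theta$. If $\operatorname{cf}(\nu)<\tau$, then $\beta^*$ is a witness for $y$ by the regularity of $\tau$. If $\operatorname{cf}(\nu)>\tau$, it is a witness for $y$ by $(*)$. Hence $\operatorname{cf}(\nu)=\tau$.

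If $\theta\ge\nu^{+4}$, then 1.5 and 1.7 with $\kappa=\nu^+$ make $y$ stable. Hence $\theta\le\nu^{+3}$.

Finally, suppose $\nu^\tau<\theta$, so that $2^\tau<\theta$. If $|x|\le\tau$, the sequence $\langle x\cap D^i_\beta:i<\tau\r\rangle$ is the same for unboundedly many $\beta<\delta$, so $x$ is stable. The set $y$ has fewer than $\theta$ subsets of cardinality $\le\tau$, so they have a common witness. By $(*)$, $y$ is stable, a contradiction. $\square_{1.8}$

In the rest of this section $\delta<\lambda$ has cofinality $\theta>\aleph_0$, and $\langle\delta_\eta:\eta<\theta\rangle$ is increasing, continuous and cofinal in $\delta$. For $a\subseteq\theta$ write $\delta[a]=\{\delta_\eta:\eta\in a\}$.

**1.9 Claim.** Suppose $a_\xi\subseteq\theta$ and $\delta[a_\xi]$ is stable at $\delta$ for each $\xi<\theta$. Then there is a club $C\subseteq\theta$ with the following property. If $\eta\in C$ has a cofinal subset $c$ each of whose proper initial segments is included in some $a_\xi$ with $\xi<\eta$, then $\delta_\eta\in S^*$.

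*Proof.* Choose $g(\xi)<\theta$ such that $\delta_{g(\xi)}$ is a witness for $\delta[a_\xi]$. Let $C$ be the set of limit ordinals closed under $g$. Given $\eta$ and $c$, put $\alpha=\delta_\eta$.

By 1.4(2) we may assume $\operatorname{cf}(\alpha)>\tau$. Then $A=\delta[c]\cap D^i_\alpha$ is cofinal in $\alpha$ for some $i$. Let $x$ be a proper initial segment of $A$, and choose $\xi<\eta$ with $x\subseteq\delta[a_\xi]$. Since $\alpha<\delta$, for all large $j\ge i$ we have
$$x\subseteq\delta[a_\xi]\cap D^j_\alpha\subseteq D^j_{\delta_{g(\xi)}}.$$
As $\delta_{g(\xi)}<\alpha$, this gives $x\in J_{<\alpha}$. $\square_{1.9}$

**1.10 Theorem.** Suppose $B$ reflects at $\delta$, and let $\theta=\operatorname{cf}(\delta)$. Then there is a cardinal $\nu$ with $\operatorname{cf}(\nu)=\tau$ such that one of the following holds.

**(I)** $\nu$ is singular, $\theta=\nu^+$, and $\{\eta<\theta:\delta_\eta\in B\}$ has nonstationary intersection with every member of $I[\theta]$.

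**(II)** $\theta\in\{\nu^{++},\nu^{+3}\}$, $\theta\le\nu^\tau$, and for some club $C$ of $\delta$,
$$B\cap C=\{\alpha\in C:\operatorname{cf}(\alpha)>\nu\}.$$

*Proof.* If every set of cardinality $<\theta$ were stable at $\delta$, then 1.9 with $a_\xi=\xi$ and $c=\eta$ would give a club of $\delta$ inside $S^*$. So 1.8 applies. Let $\nu$ be as there; thus $\nu<\theta\le\nu^{+3}$. We have:

$(*)$ If $T\in I[\theta]$, then $\delta_\eta\in S^*$ for all but nonstationarily many $\eta\in T$ with $\operatorname{cf}(\eta)\le\nu$.

[Why? Take a list $\langle a_\xi:\xi<\theta\rangle$ witnessing $T\in I[\theta]$, and replace each $a_\xi$ of cardinality $\ge\nu$ by $\emptyset$. The initial segments needed at points of cofinality $\le\nu$ remain on the list. Every $\delta[a_\xi]$ is now stable, so 1.9 applies.]

Suppose $\theta=\nu^+$. By 1.4(2) we have $\nu\ne\tau$, so $\nu$ is singular, and $(*)$ gives (I).

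Suppose $\theta$ is $\nu^{++}$ or $\nu^{+3}$. By 1.2(2), $\{\eta<\theta:\operatorname{cf}(\eta)\le\nu\}\in I[\theta]$. So by $(*)$, the points of $B$ of cofinality $\le\nu$ are nonstationary in $\delta$. On the other hand, some set of cardinality $\nu$ is unstable. So by 1.7, $S^*\cap S^\lambda_\kappa$ is nonstationary in $\delta$ for $\kappa\in\{\nu^+,\nu^{++}\}$. Together with 1.8 this gives (II). $\square_{1.10}$

## §2 From stationary sets to local clubs in $I[\lambda]$

We now pass from weak approachability to $I[\lambda]$ itself.

**2.1 Observation.** 1) If $\mu$ is strong limit, then $S^*\in I[\lambda]$.

2) If $\kappa<\mu$ is regular and $\sigma^{<\kappa}\le\mu$ for every $\sigma<\mu$, then $S^*\cap S^\lambda_\kappa\in I[\lambda]$.

*Proof.* In (1), each $J_\beta$ has at most $\mu$ members. In (2), each $J_\beta$ has at most $\mu$ members of cardinality $<\kappa$. List these members, for all $\beta<\lambda$, in order type $\lambda$. For club many $\alpha$, those coming from $J_{<\alpha}$ are listed before $\alpha$. Now thin a witness for $\alpha\in S^*$ to order type $\operatorname{cf}(\alpha)$. $\square_{2.1}$

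**2.2 Conclusion.** Let $\mu$ be a singular strong limit cardinal. There is $S\in I[\mu^+]$ which contains a club of every $\delta<\mu^+$ of uncountable cofinality, except possibly when
$$\operatorname{cf}(\delta)\in\{\nu^+,\nu^{++},\nu^{+3}\}\quad\text{for some }\nu\text{ with }\operatorname{cf}(\nu)=\operatorname{cf}(\mu).$$
In particular, the question of [Sh 1008] quoted in §1 has a negative answer for every $n\ge4$, whatever the value of $2^{\aleph_0}$.

*Proof.* Take $S=S^*$ and use 1.10 and 2.1(1). The bad set of [Sh 1008] is included in $B$ modulo a club, so it cannot reflect at stationarily many ordinals where $B$ does not. $\square_{2.2}$

The next statement takes the form of [Sh 420, 1.5]. Here $\lambda$ need not be a successor of a singular cardinal.

**2.3 Conclusion.** Let $\kappa,\lambda$ be regular with $\kappa^+<\lambda$. Assume that $\sigma^{<\kappa}<\lambda$ whenever $\sigma^+<\lambda$. Let $\Delta$ be the set of $\delta<\lambda$ whose cofinality is at least $\kappa^{+3}$ and is not the successor of a singular cardinal.

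1) There is a stationary $S\subseteq S^\lambda_\kappa$ in $I[\lambda]$ such that $S^\lambda_\kappa\setminus S$ reflects at no member of $\Delta$.

2) If $T\subseteq S^\lambda_\kappa$ reflects at stationarily many members of $\Delta$, then $T$ has a stationary subset in $I[\lambda]$.

*Proof.* 1) If $\lambda$ is the successor of a regular cardinal, then $S^\lambda_\kappa\in I[\lambda]$ by 1.2(2). If $\lambda$ is a limit cardinal, the same follows by listing $[\lambda]^{<\kappa}$, since $|\alpha|^{<\kappa}<\lambda$ for all $\alpha<\lambda$.

If $\lambda=\mu^+$ with $\mu$ singular, let $S=S^*\cap S^\lambda_\kappa$. This set is stationary by 1.5 and lies in $I[\lambda]$ by 2.1(2). Suppose $B\cap S^\lambda_\kappa$ reflects at $\delta\in\Delta$. Case (I) of 1.10 is excluded by the definition of $\Delta$. Case (II) gives $\nu<\kappa$, hence $\operatorname{cf}(\delta)\le\kappa^{++}$, which is excluded too.

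2) Given a club $E$ of $\lambda$, choose an accumulation point $\delta\in\Delta$ of $E$ at which $T$ reflects. By (1), $T\cap S\cap E\cap\delta\ne\emptyset$. So $T\cap S$ is stationary. $\square_{2.3}$

Consequently the club guessing sequence of [Sh 420, 1.3], which exists on any stationary member of $I[\lambda]$ of cofinality $\kappa$, can be placed inside any prescribed $T$ as in 2.3(2).

The following standard argument shows that the exception $\nu^+$ is needed.

**2.4 Claim.** Suppose $\sigma$ is supercompact and $\tau<\sigma<\mu$. For every $S\in I[\lambda]$, the set $\lambda\setminus S$ reflects at an ordinal of cofinality $\nu^+$, for some singular $\nu$ of cofinality $\tau$.

*Proof.* By [Sh 108] (see [Ei, 3.20]), under these assumptions $\{\alpha<\lambda:\operatorname{cf}(\alpha)<\sigma\}\notin I[\lambda]$. So $T=\{\alpha\in\lambda\setminus S:\operatorname{cf}(\alpha)<\sigma\}$ is stationary.

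Let $j:V\to M$ witness that $\sigma$ is $\lambda$-supercompact, and put $\rho=\sup j[\lambda]<j(\lambda)$. Since $j$ is continuous at points of cofinality $<\sigma$, the set $j[T]$ is stationary in $\rho$. Thus in $M$ the set $j(T)$ reflects at $\rho$, the cofinality of $\rho$ is $\mu^+$, and $\operatorname{cf}(\mu)=\tau=j(\tau)$. Now use elementarity. $\square_{2.4}$

**2.5 Remark.** One cannot add "$\delta\in S$" to 2.2, even for club many $\delta$. By [JL], for each $n\ge1$ it is consistent, relative to large cardinals, that GCH holds and $S^{\aleph_{\omega+1}}_{\aleph_n}\notin I[\aleph_{\omega+1}]$.

## §3 $\aleph_{\omega+1}$ without cardinal arithmetic

When $2^{\aleph_0}>\aleph_\omega$ we cannot list all countable subsets of the $D^i_\beta$ as in 2.1. We use canonical subsets instead. Claim 3.4 is the familiar recovery of a model from its suprema, which also underlies [Sh 420, §2]. The proof of 3.3 is related to the usual proof of 1.2(2).

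**3.1 Convention.** Here $\mu=\aleph_\omega$ and $\mu_k=\aleph_k$.

1) Fix a large regular $\chi$ and a well ordering $<^*$ of $H(\chi)$. A *model* is an elementary submodel of $(H(\chi),\in,<^*)$, and $\operatorname{Sk}(\gamma)$ is the Skolem hull of the ordinal $\gamma$. We take the sequences of 1.3 to be $<^*$-least, so they belong to every model.

2) If $|X|\le\aleph_k$, let $u_{X,k}$ be the $<^*$-least injection of $X$ into $\aleph_k$. For any model $M$ with $X\in M$,
$$M\cap X=u_{X,k}^{-1}[M\cap\aleph_k].\tag{$\dagger$}$$

3) A *filtration* of a set of regular uncountable cardinality $\sigma$ is an increasing continuous $\sigma$-sequence of smaller subsets whose union is that set. Any two filtrations of a set agree on a club.

4) Fix an increasing continuous chain $\langle N_\alpha:\alpha<\lambda\rangle$ of models of cardinality $\mu$ with $\mu\cup\alpha\subseteq N_\alpha$. Let $E$ be the club $\{\alpha:N_\alpha\cap\lambda=\alpha\}$. Note that $\operatorname{Sk}(\mu)\subseteq N_0$.

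5) Let $S$ consist of $\lambda\setminus E$ together with those $\alpha\in E$ that have a cofinal subset of order type $\operatorname{cf}(\alpha)$ whose proper initial segments all belong to $N_\alpha$.

Listing the subsets of $\lambda$ that lie in $\bigcup_\alpha N_\alpha$ shows that $S\in I[\lambda]$. Clearly $S$ contains all points of cofinality $\aleph_0$.

**3.2 Theorem.** The set $S\in I[\aleph_{\omega+1}]$ contains a club of every $\delta<\aleph_{\omega+1}$ with $\operatorname{cf}(\delta)\ge\aleph_4$.

We need four claims.

**3.3 Claim.** Let $\alpha\in E$ have cofinality $\kappa>\aleph_0$. Suppose $W$ is a cofinal subset of $\alpha$ of cardinality $\kappa$, with a filtration $\langle W_\zeta:\zeta<\kappa\rangle$ such that $W_\zeta\in N_\alpha$ for stationarily many $\zeta$. Then $\alpha\in S$.

*Proof.* Let $\xi=\operatorname{otp}(W)<\mu$, and let $\pi:\xi\to W$ be the order isomorphism. Take a filtration $\langle X_\zeta:\zeta<\kappa\rangle\in N_0$ of $\xi$. For unboundedly many $\zeta$ we have $\pi[X_\zeta]=W_\zeta\in N_\alpha$. For such $\zeta$, the map $\pi\restriction X_\zeta$ belongs to $N_\alpha$, since it is the unique order isomorphism from $X_\zeta$ onto $W_\zeta$.

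Now $\operatorname{cf}(\xi)=\kappa$. Each proper initial segment of $e_\xi$ belongs to $N_0$ and is included in one of these $X_\zeta$. So $\pi[e_\xi]$ witnesses $\alpha\in S$. $\square_{3.3}$

Call a model $M$ *tame* if $M\cap\aleph_k\in\operatorname{Sk}(\aleph_k)$ for every $k<\omega$. The intersection of two tame models is a tame model.

**3.4 Claim.** Let $\sigma=\aleph_l$ with $1\le l<\omega$. Every subset of $H(\chi)$ of cardinality $\le\sigma$ is included in a tame model $K\supseteq\sigma$ of cardinality $\sigma$. In any filtration of such a $K$, club many members are tame models.

*Proof.* Take an increasing continuous chain $\langle M_\zeta:\zeta<\omega_1\rangle$ of models of cardinality $\sigma$, with $M_\zeta\in M_{\zeta+1}$, where $M_0$ includes $\sigma$ and the given set. Let $K$ be its union.

For $k\le l$ we have $K\cap\aleph_k=\aleph_k$. For $k\ge l$ put $\gamma=\sup(K\cap\aleph_{k+1})$. The ordinals $\sup(M_\zeta\cap\aleph_{k+1})$ form a club of $\gamma$ of order type $\omega_1$, and this club is included in $K$. By $(\dagger)$,
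$$K\cap\aleph_{k+1}=\{\xi:\ \xi\in u_{\beta,k}^{-1}[K\cap\aleph_k]\text{ for stationarily many }\beta<\gamma\}.$$
So $K$ is tame, by induction on $k$.

Let $\langle K_\zeta:\zeta<\sigma\rangle$ be a filtration of $K$. For club many $\zeta$, the set $K_\zeta$ is a model and includes $\aleph_k$ for all $k<l$. For each $k\ge l$ and club many $\zeta$, the set $K_\zeta\cap\aleph_k$ is the $\zeta$-th member of the $<^*$-least filtration of $K\cap\aleph_k$, so it lies in $\operatorname{Sk}(\aleph_k)$. Intersect these countably many clubs. $\square_{3.4}$

**3.5 Claim.** Suppose $\gamma<\lambda$ has cofinality $\aleph_1$, and $M$ is a tame model including a club of $\gamma$. Suppose $Z\subseteq\gamma$, and $M\cap Z$ is the union of an increasing $\omega_1$-sequence of members of $J_{<\gamma}$. If $\gamma,Z\in N_\alpha$, then $M\cap Z\in N_\alpha$.

*Proof.* Each member of the sequence lies in $J_\beta$ for all large $\beta<\gamma$. So for some $k$ it is included in $D^k_\beta$ for stationarily many $\beta<\gamma$. One $k$ serves for uncountably many members, and hence for all of them.

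Put $L=M\cap\aleph_k$, so $L\in N_0$. By $(\dagger)$ we have $M\cap D^k_\beta=u_{D^k_\beta,k}^{-1}[L]$ for club many $\beta<\gamma$. Therefore
$$M\cap Z=\{\xi\in Z:\ \xi\in u_{D^k_\beta,k}^{-1}[L]\text{ for stationarily many }\beta<\gamma\}.$$
All parameters on the right belong to $N_\alpha$. $\square_{3.5}$

**3.6 Claim.** If $\alpha\in S^*\cap E$ and $\kappa=\operatorname{cf}(\alpha)\ge\aleph_2$, then $\alpha\in S$.

*Proof.* Let $A$ be an $m$-chain of order type $\kappa$ cofinal in $\alpha$. Let $\langle\gamma_\zeta:\zeta<\kappa\rangle$ list its accumulation points below $\alpha$ in increasing order. For $i\ge m$ put
$$Z^i_\zeta=\bigcup\{D^i_\beta:\beta\in A\cap\gamma_\zeta\}.$$

$(*)$ If $\operatorname{cf}(\zeta)=\aleph_1$, then $Z^i_\zeta\in N_\alpha$ for all large $i$.

[Why? By elementarity, some $m$-chain $A'\in N_\alpha$ is cofinal in $\gamma_\zeta$. Put $Y^i=\bigcup_{\beta\in A'}D^i_\beta$, so $Y^i\in N_\alpha$. As $\operatorname{cf}(\gamma_\zeta)>\aleph_0$, for all large $i$ both $A\cap Y^i$ and $A'\cap Z^i_\zeta$ are cofinal in $\gamma_\zeta$. For such $i\ge m$, clause (c) of 1.3 gives $Z^i_\zeta\subseteq Y^i$ and $Y^i\subseteq Z^i_\zeta$.]

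Fix $i\ge m$ such that $T=\{\zeta\in S^\kappa_{\aleph_1}:Z^i_\zeta\in N_\alpha\}$ is stationary. By 3.4, choose a tame $K$ of cardinality $\kappa$ including $\kappa\cup A\cup\{\gamma_\zeta:\zeta<\kappa\}$, and a filtration $\langle K_\zeta:\zeta<\kappa\rangle$ of $K$. The sets $W_\zeta=K_\zeta\cap Z^i_\zeta$ form a filtration of a set $W$ with $A\subseteq W\subseteq\alpha$.

For club many $\zeta$, the set $K_\zeta$ is a tame model including $\{\gamma_\xi:\xi<\zeta\}$. If such a $\zeta$ is in $T$, then 3.5 applies to $\gamma_\zeta$, $K_\zeta$ and $Z^i_\zeta$, and gives $W_\zeta\in N_\alpha$. By 3.3, $\alpha\in S$. $\square_{3.6}$

*Proof of 3.2.* If $E$ is bounded in $\delta$, then $S$ contains a tail of $\delta$. So assume $\delta\in E$, and choose $\langle\delta_\eta:\eta<\theta\rangle$ increasing, continuous and cofinal in $\delta$, with all $\delta_\eta\in E$. Here $\theta=\aleph_n$ and $n\ge4$.

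By 1.10, $S^*$ contains a club of $\delta$. By 3.6, it remains to prove that $\delta_\eta\in S$ for all but nonstationarily many $\eta\in S^\theta_{\aleph_1}$.

*Stage A: choosing a club of $\theta$.* By 3.4, take a tame $K$ of cardinality $\theta$ including $\theta\cup\{\delta_\eta:\eta<\theta\}$. Fix a bijection $p:\theta\to K$.

For each countable $a\subseteq\theta$ in $\operatorname{Sk}(\theta)$, put $y_a=p[a]\cap\lambda$. By 1.5 and 1.7 with $\kappa=\aleph_1$, the set $y_a$ is stable at $\delta$. Fix a witness $\beta_a$. Choose $g(a)<\theta$ such that $\beta_a<\delta_{g(a)}$ and, for every $i<\omega$,
$$y_a\cap D^i_{\beta_a}\in N_\delta\ \Longrightarrow\ y_a\cap D^i_{\beta_a}\in N_{\delta_{g(a)}}.\tag{1}$$

The hulls $\operatorname{Sk}(\eta)$, for $\eta<\theta$, form an increasing continuous chain of sets of cardinality $<\theta$. So club many $\eta<\theta$ satisfy:

- (i) $\eta>\aleph_{n-1}$;
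- (ii) $p[\eta]$ is a tame model including $\{\delta_\xi:\xi<\eta\}$;
- (iii) $g(a)<\eta$ for every countable $a\subseteq\theta$ in $\operatorname{Sk}(\eta)$.

Fix such an $\eta$ of cofinality $\aleph_1$, and put $\alpha=\delta_\eta$. We prove that $\alpha\in S$.

*Stage B: a small model.* By 3.4, choose a tame $M\supseteq\omega_1$ of cardinality $\aleph_1$ containing $p$, $\eta$ and $\langle\delta_\xi:\xi<\theta\rangle$. Put
$$x=M\cap\eta,\qquad M'=p[x]=M\cap p[\eta].$$
Then $M'$ is a tame model, and it includes the club $\{\delta_\xi:\xi\in e_\eta\}$ of $\alpha$. Moreover:

$(*)$ $x$ has a filtration $\langle x_\zeta:\zeta<\omega_1\rangle$ whose members all lie in $\operatorname{Sk}(\eta)$.

[Why? For $\eta'\in x$, $(\dagger)$ gives $x\cap\eta'=u_{\eta',n-1}^{-1}[M\cap\aleph_{n-1}]$. This set is in $\operatorname{Sk}(\eta)$, by (i) and the tameness of $M$. Let $\xi=\operatorname{otp}(x)$, so $\xi<\omega_2<\eta$ and $\operatorname{cf}(\xi)=\aleph_1$. Copy the $<^*$-least filtration of $\xi$ to $x$ by the order isomorphism. Each $x_\zeta$ is bounded in $x$, so it is definable from $\xi$, $\zeta$ and some $x\cap\eta'$.]

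Write $y_\zeta=y_{x_\zeta}$ and $\beta_\zeta=\beta_{x_\zeta}$. By (iii), $\beta_\zeta<\alpha$.

*Stage C: applying 3.3.* For all large $i$, the set $M'\cap D^i_\alpha$ is cofinal in $\alpha$. For each $\zeta$, stability gives $y_\zeta\cap D^i_\alpha=y_\zeta\cap D^i_{\beta_\zeta}$ for all large $i$. So we can fix $i$ and a stationary $T\subseteq\omega_1$ such that $W=M'\cap D^i_\alpha$ is cofinal in $\alpha$ and the sets $W_\zeta=y_\zeta\cap D^i_\alpha$ satisfy
$$W_\zeta=y_\zeta\cap D^i_{\beta_\zeta}\qquad\text{for }\zeta\in T.\tag{2}$$

The sets $W_\zeta$ form a filtration of $W$, and by (2) those with $\zeta\in T$ belong to $J_{<\alpha}$. Since $\alpha,D^i_\alpha\in N_\delta$, Claim 3.5 yields $W\in N_\delta$.

Hence $W$ has a filtration whose members all belong to $N_\delta$. It agrees with ours on a club, so $W_\zeta\in N_\delta$ for stationarily many $\zeta\in T$. For these $\zeta$, (1), (2) and (iii) give
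$$W_\zeta\in N_{\delta_{g(x_\zeta)}}\subseteq N_\alpha.$$
By 3.3, $\alpha\in S$. $\square_{3.2}$

**3.7 Conclusion.** In ZFC, if $3\le k<\omega$, then $S^{\aleph_{\omega+1}}_{\aleph_k}$ is the union of a member of $I[\aleph_{\omega+1}]$ and a set that reflects at no $\delta<\aleph_{\omega+1}$.

*Proof.* A set of points of cofinality $\aleph_k$ can reflect only at an ordinal of larger cofinality. Apply 3.2. $\square_{3.7}$

## §4 The two remaining cofinalities

In view of 2.4, the optimal form of 1.10 would be the following statement. We have neither proved nor refuted it.

**4.1 Hypothesis.** Case (II) of 1.10 never occurs. That is, $B$ reflects only at ordinals whose cofinality is the successor of a singular cardinal of cofinality $\tau$.

**4.2 Claim.** 1) Hypothesis 4.1 holds if $\nu^\tau=\nu^+$ for every $\nu<\mu$ of cofinality $\tau$.

2) If 4.1 fails, then for some $\nu$ of cofinality $\tau$ there is an ordinal of cofinality $\nu^{++}$ having a club whose points of cofinality $\nu^+$ all lie in $B$.

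*Proof.* 1) Case (II) requires $\nu^\tau\ge\nu^{++}$.

2) Take $\delta$, $\nu$ and $C$ as in (II). If $\operatorname{cf}(\delta)=\nu^{++}$, use $\delta$ itself. Otherwise use any accumulation point of $C$ of cofinality $\nu^{++}$. $\square_{4.2}$

**4.3 Remark.** 1) Suppose $\aleph_\omega$ is strong limit. By the standard criterion for exact upper bounds [AM, §2], Hypothesis 4.1 for $\aleph_\omega$ would make almost every point of cofinality $\aleph_2$ or $\aleph_3$ good in a scale of length $\aleph_{\omega+1}$. As far as we know, goodness is established in ZFC only from $\aleph_4$ on (see [SV], [JL]). So 3.2 brings the threshold for local clubs of approachable points down to the known threshold for good points.

2) Theorem 1.10 needs no cardinal arithmetic. Its translation to $I[\mu^+]$ uses the assumptions of 2.1 unless $\mu=\aleph_\omega$. We do not know whether those assumptions can be dropped for all $\mu$.

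## References

[AM] U. Abraham and M. Magidor, Cardinal arithmetic, in *Handbook of Set Theory*, Springer, 2010.

[Ei] T. Eisworth, Successors of singular cardinals, in *Handbook of Set Theory*, Springer, 2010.

[JL] H. Jakob and M. Levine, Failure of approachability at the successor of the first singular for any cofinality, arXiv:2503.18898.

[KMS] M. Kojman, D. Milovich and S. Spadaro, Noetherian type in topological products, *Israel J. Math.* 202 (2014).

[LS] C. Lambie-Hanson and Š. Stejskalová, Guessing models, trees, and cardinal arithmetic, preprint, 2023.

[SV] A. Sharon and M. Viale, Some consequences of reflection on the approachability ideal, arXiv:0804.0775.

[Sh:g] S. Shelah, *Cardinal Arithmetic*, Oxford Logic Guides 29, Oxford University Press, 1994.

[Sh 108] S. Shelah, On successors of singular cardinals, in *Logic Colloquium '78*, North-Holland, 1979, 357–380.

[Sh 351] S. Shelah, Reflecting stationary sets and successors of singular cardinals, *Arch. Math. Logic* 31 (1991), 25–53.

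[Sh 420] S. Shelah, Advances in cardinal arithmetic, arXiv version of August 2007.

[Sh 1008] S. Shelah, Non-reflection of the bad set for $\check I_\theta[\lambda]$ and pcf, arXiv:1206.2048.
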